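\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tg}{\tilde g}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Rate of escape of conditioned two-dimensional random walks with finite or infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the future minimum of the norm of a recurrent random walk on $\Z^2$ conditioned to avoid a finite set. For every such walk in the Gaussian domain of attraction, and for every deterministic barrier, we give explicit series tests which decide whether $M_n$ is infinitely often below the barrier, and whether it is infinitely often above it. As a consequence, $\limsup M_n/\sqrt{n\ln\ln\ln n}$ is positive and finite exactly when the steps have finite variance, and then we compute it. Otherwise it equals $0$ or $\infty$, according to an integral test. We also find the exact moment condition under which the upper envelope obeys the Gaussian test.
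\\[.3cm]\textbf{Keywords:} Doob's $h$-transform, future minimum, upper and lower classes, law of the iterated logarithm, infinite variance
\\[.3cm]\textbf{AMS 2020 subject classifications:} 60G50, 60F15, 60J10, 60J45
\end{abstract}

\section{Introduction and main results}

This paper is about how fast a recurrent random walk $S$ on $\Z^2$ goes to infinity once it is conditioned to avoid the origin. The speed is measured by the future minimum
\[
M_n=\inf_{m\ge n}|S_m|,
\]
where $|\cdot|$ is the Euclidean norm. For the conditioned simple random walk (SRW), from which two-dimensional random interlacements are built \cite{CPV16}, the following is known. We write $\ln_k$ for the $k$-fold iterated logarithm.
\begin{itemize}
\item Popov, Rolla and Ungaretti \cite{PRU20} showed that, for small $\delta>0$, both $M_n\le n^\delta$ and $M_n\ge\sqrt n/\ln^\delta n$ occur infinitely often (i.o.).
\item Collin and Popov \cite[Theorem 1]{CP23} gave an integral test for the lower envelope of $M$, and proved that
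\begin{equation}\label{defK}
K=\limsup_{n\to\infty}\frac{M_n}{\sqrt{n\ln_3n}}
\end{equation}
is a.s.\ a constant in $(0,\infty)$. They used a KMT coupling to import the results of Collin and Comets \cite{CC22} on conditioned Brownian motion.
\item Popov \cite{P26} recently showed that $K=1$, by finding the Brownian constant and applying the same coupling. He also extended the test for the lower envelope to a general class of slightly transient processes.
\end{itemize}
We determine both envelopes exactly, for arbitrary barriers, and for all recurrent walks that obey a two-dimensional central limit theorem. The variance may be infinite, and the upper envelope then behaves quite differently.

Here is the setting. Under $\IP_x$, let $S$ be an irreducible recurrent random walk on $\Z^2$ started at $x$, with step $X$. Its potential kernel
\[
a(x)=\sum_{n\ge0}\big(\IP_0[S_n=0]-\IP_x[S_n=0]\big)
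\]
is positive and harmonic outside the origin, and
\begin{equation}\label{fourier}
a(x)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{1-e^{ix\cdot\theta}}{\Psi(\theta)}\,d\theta,\qquad \Psi(\theta)=1-\IE e^{i\theta\cdot X};
\end{equation}
see \cite[Sections 11--13]{S76}. The \emph{conditioned walk} is the transient chain on $\Z^2\setminus\{0\}$ with transition probabilities $\IP[X=y-x]\,a(y)/a(x)$. We denote its law by $\hP_x$ and keep the letter $S$ for the trajectory. For $r>0$ put
\[
V(r)=\IE\big[|X|(|X|\wedge r)\big],\qquad Q_r=\frac{\IE[XX^{\mathsf T};|X|\le r]}{V(r)}.
\]
Throughout the paper we assume:
\begin{itemize}
\item[(H)] $\IE X=0$, the function $V$ is slowly varying, and the smallest eigenvalue of $Q_r$ is bounded away from $0$ as $r\to\infty$.
\end{itemize}
This holds for every centred walk of finite variance. More generally, it holds whenever $S_n$, divided by some scalars, converges to a non-degenerate Gaussian law. Define $s_n>0$ by $s_n^2=nV(s_n)$, and set, for $r\ge1$,
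\[
g(r)=\int_1^r\frac{d\rho}{\rho V(\rho)},\qquad D(r,R)=g\big(e(r\vee R)\big)-g(r),\qquad g_n=D(1,s_n).
\]
Under (H), recurrence is equivalent to $g(\infty)=\infty$. If the variance is finite, then $s_n^2\asymp n$, $g_n\asymp\ln n$ and $D(r,R)\asymp1+\ln_+(R/r)$.

A \emph{barrier} is a non-decreasing sequence $b_n\ge1$. All the results below hold for every starting point $x\ne0$.

\begin{theo}\label{th-lower}
For every barrier,
\[
\hP_x[M_n\le b_n\text{ i.o.}]=0\text{ or }1\quad\text{according as}\quad\sum_n\frac{g(b_n)}{s_n^2g_n^2}<\infty\text{ or }=\infty.
\]
\end{theo}

For the SRW this is the test of \cite{CP23,P26}. Our main result concerns the upper envelope. Given a barrier, put
\[
p_n=\IP_0[|S_n|\ge b_n],\qquad \ell(n,N)=D(b_n,s_N),\qquad w_n=\frac{\ell(n,n)\,p_n}{n},
\]
and define a set $\cN$ of positive integers recursively:
\begin{equation}\label{greedy}
N\in\cN\quad\text{if and only if}\quad\sum_{n\in\cN,\ n<N}\frac{w_n}{\ell(n,N)}\le1.
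\end{equation}

\begin{theo}\label{th-upper}
For every barrier,
\[
\hP_x[M_n\ge b_n\text{ i.o.}]=0\text{ or }1\quad\text{according as}\quad\sum_{n\in\cN}\frac{w_n}{g_n}<\infty\text{ or }=\infty.
\]
\end{theo}

The full series $\sum_nw_n/g_n$ is what a first moment computation gives. It can overcount, because the times with $M_n\ge b_n$ come in large clusters, and \eqref{greedy} removes the excess. The theorem determines the constant \eqref{defK} in all cases.

\begin{cor}\label{cor-K}
The following hold a.s.
\begin{itemize}
\item[(i)] If $\IE|X|^2<\infty$, then $K=\sqrt{2\lambda}$, where $\lambda$ is the largest eigenvalue of the covariance matrix of $X$.
\item[(ii)] If $\IE|X|^2=\infty$, then $K=0$ or $K=\infty$ according as
\begin{equation}\label{Ktest}
\int^\infty\frac{dr}{rV(r)g(r)\ln\big(V(r)g(r)\big)}<\infty\text{ or }=\infty.
\end{equation}
In the first case, even $M_n/\sqrt n\to0$.
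\item[(iii)] If $V(r)g(r)=O(\ln r)$ and $Q_r$ converges to a matrix with largest eigenvalue $\lambda$, then $\limsup M_n/(s_n\sqrt{\ln_3n})=\sqrt{2\lambda}$.
\end{itemize}
\end{cor}

For example, let $X$ be symmetric with $\IP[X=x]\asymp|x|^{-4}(\ln|x|)^{\alpha-1}$ as $|x|\to\infty$, where $0<\alpha\le1$. Then $V(r)\asymp\ln^\alpha r$, and $K=\infty$ for $\alpha<1$, while $K=0$ for $\alpha=1$. So heavier tails first raise the upper envelope, and then push it below that of the SRW. A similar collapse was found in \cite{P26} for certain slightly transient diffusions.

For regular barriers and finite variance, the set $\cN$ can be eliminated.

\begin{cor}\label{cor-reg}
Let $\IE|X|^2<\infty$, and let $b_n/\sqrt n$ be non-decreasing. Then $\hP_x[M_n\ge b_n\text{ i.o.}]=0$ or $1$ according as
\begin{equation}\label{regtest}
\sum_n\frac1{n\ln n}\min\Big\{\IP_0[|S_n|\ge b_n],\frac1{\ln\ln n}\Big\}<\infty\text{ or }=\infty.
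\end{equation}
Suppose moreover that $X$ has covariance matrix $\beta I$. Then the Gaussian series
\begin{equation}\label{gausstest}
\sum_n\frac1{n\ln n}\exp\Big(-\frac{b_n^2}{2\beta n}\Big)
\end{equation}
gives the right answer for all such barriers if and only if
\begin{equation}\label{moment}
\IE\big[|X|^2;|X|>r\big]=O(1/\ln_3r).
\end{equation}
\end{cor}

The minimum in \eqref{regtest} cannot be dropped in general, see Remark~\ref{rem-min}. Condition \eqref{moment} plays the role of Feller's condition $O(1/\ln_2r)$ in the classical test for partial sums \cite{F46,E21}. In dimensions $d\ge3$, the upper envelope of the future minimum of the unconditioned walk was found in \cite{KLS96}. We do not treat recurrent walks that violate (H).

\subsection{Finite sets and non-monotone barriers}

Let $A\ni0$ be finite, with hitting time $\tau_A$. By the definition of $\hP_x$,
\begin{equation}\label{qA}
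q_A(x):=a(x)-\IE_xa(S_{\tau_A})=a(x)\,\hP_x[\tau_A=\infty].
\end{equation}
As in \cite[Section 1.1]{CP23}, the walk conditioned to avoid $A$ is the Doob transform by $q_A$, started from a point where $q_A>0$. By \eqref{qA} and the Markov property, its law is $\hP_x[\,\cdot\mid\tau_A=\infty]$. So all the above results hold for it too.

Monotonicity of the barrier is no restriction either. Indeed, $M_n$ increases to infinity. Hence $\{M_n\le b_n\text{ i.o.}\}$ does not change if $b_n$ is replaced by $\max_{j\le n}b_j$, and $\{M_n\ge b_n\text{ i.o.}\}$ does not change if $b_n$ is replaced by $\inf_{j\ge n}b_j$.

\subsection{The method}

We use no coupling. Section~\ref{s-escape} estimates the probability of avoiding a disk, down to a thin layer around its boundary. In Section~\ref{s-one} we show that the scales at which the walk is far from Gaussian contribute a convergent series, and we estimate the probability that $M_n\ge r$. The use of truncated covariances there goes back to Feller \cite{F46}. Theorem~\ref{th-upper} is proved in Section~\ref{s-upper} by a capacity argument. As in \cite{BPP95}, one direction uses a second moment and the other uses the law of the first success. Theorem~\ref{th-lower} is proved in Section~\ref{s-lower} by the Borel--Cantelli scheme of \cite{P26}, and the corollaries in Section~\ref{s-cor}. The factor $1/\ln\ln n$ in \eqref{regtest} has the same origin as the probability that a walk has a point of increase \cite{Pe96}; this connection appears in \cite{P26} for continuous processes.

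\section{Escape probabilities}\label{s-escape}

\subsection{Notations}

The positive constants $c,C$ depend only on the law of $X$ and, from Section~\ref{s-upper} on, on the sequences under consideration. Statements involving $n$ or $m$ are meant for large values of these indices. We write $(\cF_n)$ for the natural filtration.

The function $V$ is concave and non-decreasing. So, if $\vartheta(r)=r^2/V(r)$, then $\vartheta(r)/r$ is non-decreasing, $\vartheta(s_n)=n$, and
\begin{equation}\label{sn}
\sqrt{n'/n}\le s_{n'}/s_n\le n'/n\quad(n\le n'),\qquad g_{n+1}-g_n\asymp s_n^{-2}.
\end{equation}
Also $g(R)-g(r)\le\ln(R/r)/V(r)\le C\ln(R/r)$ for $R\ge r\ge1$. We put
\[
J_m=\{n:2^m\le g_n<2^{m+1}\},\qquad n_m=\min J_m,
\]
so that $\sum_{n\in J_m}s_n^{-2}\asymp2^m$. The function $D(r,R)$ is non-increasing in $r$ and non-decreasing in $R$, and
\begin{equation}\label{Dprop}
D(r,R)\asymp\frac1{V(r)}+\big(g(R)-g(r)\big)_+,\qquad D(r,R')\le D(r,R)\Big(1+\ln_+\frac{R'}R\Big).
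\end{equation}
The distance from Gaussian behaviour at scale $r$ is measured by
\[
\eps(r)=\frac1{V(r)}\IE\Big[|X|^2\min\Big(\frac{|X|}r,\frac r{|X|}\Big)\Big]\le1.
\]
Slow variation of $V$ gives $\eps(r)\to0$, $\tr Q_r\to1$, and Potter's bound $V(R)\le C(R/r)^{1/10}V(r)$ for $R\ge r\ge1/5$; see \cite{BGT}. Directly from the definitions, for $R\ge r$,
\begin{equation}\label{epsprop}
\frac rR\le\frac{\eps(R)V(R)}{\eps(r)V(r)}\le\frac Rr,\qquad 1\le\frac{V(R)}{V(r)}\le\min\Big(\frac Rr,\,1+\frac Rr\eps(r)\Big).
\end{equation}
In particular, $\eps(R)$ and $\eps(r)$ differ by a factor of at most $(R/r)^2$.

For $r\ge1$ let
\[
\tau_r=\min\{n\ge0:|S_n|<r\},\qquad\sigma_r=\min\{n\ge0:|S_n|\ge r\},
\]
and let $q_r$ be the function \eqref{qA} for the disk $\{|x|<r\}$. Thus $q_1=a$ and $q_r(x)=a(x)\hP_x[M_0\ge r]$. When $q_\rho(x)>0$, write $\hP^\rho_x=\hP_x[\,\cdot\mid M_0\ge\rho]$; note that $\hP^1_x=\hP_x$. For a finite stopping time $\sigma$, an event $F\in\cF_\sigma$ and $r\ge\rho$, the Markov property gives
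\begin{equation}\label{basic}
q_\rho(x)\,\hP_x^\rho[F,\,M_\sigma\ge r]=\IE_x[q_r(S_\sigma);\,F,\,\tau_\rho>\sigma].
\end{equation}

\subsection{Avoiding a disk}

\begin{lem}\label{l-a}
There is a function $\tg$ on $[1,\infty)$ with $\tg'\asymp g'$ such that, uniformly in $x\ne0$ and $r\ge1$,
\[
a(x)=\tg(|x|)+O\Big(\frac1{V(|x|)}\Big),\qquad q_r(x)=\tg(|x|\vee r)-\tg(r)+O\Big(\frac1{V(r)}\Big).
\]
\end{lem}

\begin{proof}
By (H) and irreducibility, on $[-\pi,\pi]^2$ we have
\[
\re\Psi(\theta)\asymp|\Psi(\theta)|\asymp|\theta|^2V(1/|\theta|),\qquad|\nabla\Psi(\theta)|\le C|\theta|V(1/|\theta|).
\]
So $\tg(r)=(2\pi)^{-2}\int_{|\theta|>1/r}\re(1/\Psi)\,d\theta$ satisfies $\tg'\asymp g'$. Since the walk is recurrent if and only if $\int\re(1/\Psi)=\infty$ \cite[Section 8]{S76}, this also justifies the criterion $g(\infty)=\infty$.

The part of \eqref{fourier} with $|\theta|\le1/|x|$ is $O(1/V(|x|))$, because $|1-e^{ix\cdot\theta}|\le|x||\theta|$. On the rest of the torus we integrate $e^{ix\cdot\theta}/\Psi$ by parts in the direction of $x$. The boundary term on the circle is $O(1/V(|x|))$. The other term is at most
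\[
\frac C{|x|}\int_{|\theta|>1/|x|}\frac{d\theta}{|\theta|^3V(1/|\theta|)}\le\frac C{|x|}\int_{1/5}^{|x|}\frac{d\rho}{V(\rho)}\le\frac C{V(|x|)}.
\]
This proves the first formula.

Let $h(x)$ be the average of $a(x-y)$ over the lattice points $|y|<r$. We claim that $h(x)=\tg(|x|\vee r)+O(1/V(r))$ for all $x$. For $|x|\ge2r$ this is clear. For $|x|<2r$, use Potter's bound in the form
\[
|a(z)-\tg(r)|\le\frac C{V(r)}\Big(\frac r{1+|z|}\Big)^{1/2},\qquad|z|\le3r,
\]
and average over $z=x-y$. Now $h-a$ is bounded, and harmonic outside $\{|x|<r\}$. By recurrence, $(h-a)(x)=\IE_x(h-a)(S_{\tau_r})$. That is, $q_r(x)=h(x)-\IE_xh(S_{\tau_r})$, which gives the second formula.
\end{proof}

To get closer to the disk we use Lyapunov functions. If $f:\R^2\to\R$ is bounded with three bounded derivatives, then Taylor's formula and $\IE X=0$ give
\begin{equation}\label{taylor}
\IE f\Big(z+\frac XR\Big)-f(z)=\frac1{\vartheta(R)}\Big(\frac12\tr\big(Q_R\nabla^2f(z)\big)+O(\eps(R))\Big).
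\end{equation}
Choose $f\le2$ with $f(z)=|z|^2$ on the unit disk. There is $R_0\ge2$ such that \eqref{taylor} is at least $1/(2\vartheta(R))$ for $|z|<1$ and $R\ge R_0$. Let $R\ge R_0$, $1\le\rho\le|x|<R$ and $T=\sigma_R\wedge\tau_\rho$. Optional stopping gives
\begin{equation}\label{square}
\frac{|x|^2-\rho^2}{R^2}+\frac{\IE_xT}{2\vartheta(R)}\le2\,\IP_x[\sigma_R<\tau_\rho].
\end{equation}
If $|S_{\sigma_R}|>2R$, then the last step is longer than $R$ and than $|S_{\sigma_R}|/2$. Summing over the time of this step and using \eqref{square}, we get
\begin{equation}\label{jump}
\begin{split}
\IE_x\Big[\frac{|S_{\sigma_R}|}R;\,\sigma_R<\tau_\rho,\,|S_{\sigma_R}|>2R\Big]
&\le\IE_xT\cdot\frac2R\IE\big[|X|;|X|>R\big]\\
&\le8\eps(R)\,\IP_x[\sigma_R<\tau_\rho].
\end{split}
\end{equation}
By Lemma~\ref{l-a}, $q_\rho(y)\le CD(\rho,|y|)$. So \eqref{basic}, \eqref{Dprop} and \eqref{jump} yield
\begin{equation}\label{qup}
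q_\rho(x)=\IE_x[q_\rho(S_{\sigma_R});\sigma_R<\tau_\rho]\le CD(\rho,R)\,\IP_x[\sigma_R<\tau_\rho].
\end{equation}

\begin{lem}\label{l-q}
For all $|x|\ge r\ge1$,
\[
c\big(g(|x|)-g(r)\big)\le q_r(x)\le C\big(g(|x|)-g(r)\big)+C\frac{\eps(r)^{1/4}}{V(r)}.
\]
In particular, $q_r(x)\asymp D(r,|x|)$ for $|x|\ge2r$.
\end{lem}

\begin{proof}
Since $V$ is slowly varying and $g(\infty)=\infty$, the quantity $V(r)(g(Lr)-g(r))$ tends to infinity with $L$, uniformly in $r\ge1$. By Lemma~\ref{l-a}, we can thus fix $L\ge R_0$ such that
\[
q_r(x)\asymp g(|x|)-g(r)\ge1/V(r)\qquad\text{for }|x|\ge Lr.
\]
Let now $r\le|x|<R:=Lr$. By \eqref{qup} and the last display, $q_r(x)\asymp\IP_x[\sigma_R<\tau_r]/V(r)$. Also $g(|x|)-g(r)\asymp\ln(|x|/r)/V(r)$. So the lower bound follows from \eqref{square}.

For the upper bound we may assume that $r$ is large, since otherwise $\eps(r)\ge c$. Take $f(z)=1-|z|^{-k}$ for $|z|\ge1/2$, smoothly extended to the plane. By (H), for a large fixed $k$ we have $\tr(Q_r\nabla^2f(z))\le-c$ on $1\le|z|\le L$. Hence, by \eqref{taylor}, $f(S_{n\wedge T}/r)$ is a bounded supermartingale, where $T=\sigma_R\wedge\tau_r$. On $\{\sigma_R<\tau_r\}$ its final value is at least $1/2$. Put $\delta=\eps(r)^{1/4}$. If no step up to time $T$ is longer than $\delta r$, the final value is at least $-C\delta$. Such a long step has probability at most
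\[
\IE_xT\cdot\IP[|X|>\delta r]\le C\vartheta(r)\,\IP[|X|>\delta r]\le C\delta^{-3}\eps(r)=C\delta.
\]
Therefore $\IP_x[\sigma_R<\tau_r]\le2f(x/r)+C\delta\le C\ln(|x|/r)+C\delta$, as required.
\end{proof}

\begin{lem}\label{l-exit}
Let $R\ge R_0$, $1\le\rho\le R/2$, $|x|<R$ and $q_\rho(x)>0$. Then
\begin{gather*}
\IP_x[\sigma_R<\tau_\rho]\le\frac{Cq_\rho(x)}{D(\rho,R)},\qquad\IE_x[\sigma_R\wedge\tau_\rho]\le\frac{C\vartheta(R)q_\rho(x)}{D(\rho,R)},\\
\hE^\rho_x\sigma_R\le C\vartheta(R),\qquad\hP_x^\rho\big[|S_{\sigma_R}|>2R\big]\le C\eps(R).
\end{gather*}
\end{lem}

\begin{proof}
The first bound follows from the identity in \eqref{qup} and Lemma~\ref{l-q}. The second then follows from \eqref{square}. By \eqref{basic},
\[
q_\rho(x)\hE^\rho_x\sigma_R=\sum_{n\ge0}\IE_x[q_\rho(S_n);\sigma_R\wedge\tau_\rho>n]\le CD(\rho,R)\,\IE_x[\sigma_R\wedge\tau_\rho],
\]
which gives the third. For the last one, use \eqref{basic} and \eqref{jump}, together with $q_\rho(y)\le CD(\rho,R)|y|/R$ for $|y|\ge R$.
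\end{proof}

\section{The future minimum at a fixed time}\label{s-one}

Let $Z$ be a standard Gaussian vector in $\R^2$, and $e_\alpha=(\cos\alpha,\sin\alpha)$. In polar coordinates,
\begin{equation}\label{polar}
\Gamma_n(v):=\IP\big[|Q_{s_n}^{1/2}Z|\ge v\big]=\frac1{2\pi}\int_0^{2\pi}\exp\Big(-\frac{v^2}{2e_\alpha\cdot Q_{s_n}e_\alpha}\Big)d\alpha.
\end{equation}
By (H), $\Gamma_n$ is uniformly Lipschitz both in $v$ and in $\ln v$, and there are constants $c_1,C_1>0$ such that
\begin{equation}\label{ratio}
e^{-C_1(v'^2-v^2)}\le\frac{\Gamma_n(v')}{\Gamma_n(v)}\le e^{-c_1(v'^2-v^2)},\qquad0\le v\le v'.
\end{equation}
All our errors will be expressed through $\eta_n=\eps(s_n)+1/g_n$, which tends to $0$.

\begin{lem}\label{l-gauss}
\begin{itemize}
\item[(i)] For every $\alpha>0$ we have $\sum_n\eta_n^\alpha/(s_n^2g_n)<\infty$.
\item[(ii)] Let $L=\max(m/n,n/m)$. Then $|V(s_m)/V(s_n)-1|\le L^2\eta_n$. For all $v\ge0$, both $\IP_0[|S_m|\ge vs_n\sqrt{m/n}]$ and $\IP_0[|S_m|\ge vs_m]$ differ from $\Gamma_n(v)$ by at most $CL^2\eta_n$. Also, $\IE_0|S_n|\le Cs_n$.
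\end{itemize}
\end{lem}

\begin{proof}
(i) Let $V_0(r)=\IE[|X|^2;|X|\le r]\le V(r)$. By Fubini's theorem and Potter's bound,
\[
\int_1^\infty\frac{\eps(r)\,dr}{rV(r)}\le C\,\IE\Big[\frac{|X|^2}{V(|X|)^2};X\ne0\Big]\le C\int\frac{dV_0}{V_0^2}<\infty.
\]
Hence $\sum_n\eps(s_n)/s_n^2<\infty$. For $\alpha<1$, Young's inequality gives $\eps(s_n)^\alpha/g_n\le\eps(s_n)+g_n^{-1/(1-\alpha)}$. Finally, $\sum_ns_n^{-2}g_n^{-\alpha'}<\infty$ for every $\alpha'>1$, by \eqref{sn}.

(ii) The first claim follows from \eqref{sn} and \eqref{epsprop}. Write $\eps=\eps(s_n)$, $V=V(s_n)$ and $X'=X\ind\{|X|\le s_n\}$. Then
\[
\IP[X\ne X']\le\frac\eps n,\qquad|\IE X'|\le\IE|X-X'|\le\frac{\eps s_n}n,\qquad\IE|X'|^3\le\eps s_nV.
\]
We use the Berry--Esseen theorem of \cite{B03}: for a normalized sum of $m$ i.i.d.\ centred planar vectors $Y$ with identity covariance, the error of the Gaussian approximation is at most $C\IE|Y|^3/\sqrt m$, uniformly over convex sets. For the centred sum of $m$ copies of $X'$ this error is $O(\eps\sqrt{n/m})$. The truncation costs $\eps m/n$. The mean of the sum is at most $\eps\sqrt{m/n}$ in units of $\sqrt{mV}=s_n\sqrt{m/n}$. Its covariance in these units is $Q_{s_n}+O(\eps^2/n)$. This proves the first Gaussian estimate, and the second follows from it because $s_m=\sqrt{mV(s_m)}$. The same truncation gives $\IE_0|S_n|\le\sqrt{nV}+2\eps s_n$.
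\end{proof}

Define the \emph{cutoff}
\[
b_n^*=s_n\sqrt{\frac{\ln(1/\eta_n)}{10C_1}}.
\]
It is eventually increasing, because $|\ln(\eta_{n+1}/\eta_n)|\le C/n$, $\ln(s_{n+1}/s_n)\ge c/n$ and $\ln(1/\eta_n)\to\infty$. By \eqref{ratio} and Lemma~\ref{l-gauss},
\begin{equation}\label{cutoff}
\sum_n\frac{\IP_0[|S_n|\ge b_n^*]}{s_n^2g_n}<\infty.
\end{equation}
This will allow us to ignore levels above the cutoff. For a level $1\le r\le b_n^*$, put
\begin{gather*}
\phi=1\vee\frac r{s_n},\qquad u=\frac{D(r,s_n)}{\phi^2},\qquad p=\IP_0[|S_n|\ge r],\\
W=\Big\{y:\phi+\frac1\phi\le\frac{|y|}{s_n}\le\phi+\frac2\phi\Big\}.
\end{gather*}
Then $\Gamma_n(\phi)\ge\eta_n^{1/10}$ and $\phi^2\le C\ln(1/\eta_n)\le C\ln g_n$. Hence, uniformly in $r$ and for each fixed $k$,
\begin{equation}\label{small}
p\asymp\Gamma_n(\phi),\qquad\phi^k\eta_n^{1/4}=o(p),\qquad V(\phi^ks_n)\sim V(s_n).
\end{equation}
Together with Lemma~\ref{l-q}, this shows that
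\begin{equation}\label{window}
q_r(y)\asymp u\quad\text{for }y\in W,\qquad D(r,s_n)\ge c/V(s_n).
\end{equation}

\begin{lem}\label{l-one}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] Let $R=s_n/\phi$, $1\le\rho\le r\wedge(R/2)$, $|x|<R$ and $q_\rho(x)>0$. Then, for $t\le n(1+\phi^{-2})$,
\[
\hP_x^\rho[M_t\ge r]\le\frac{Cup}{D(\rho,R)}.
\]
For $\rho=1$ the denominator is of order $g_n$.
\item[(ii)] For all $x\ne0$, $t_0\ge0$ and $n\ge n_0(x,t_0)$,
\[
\hP_x[S_{n-t_0}\in W,\,M_{n-t_0}\ge r]\asymp\frac{up}{g_n},
\]
with constants that do not depend on $x$ and $t_0$.
\item[(iii)] There is $\kappa>0$ such that, whenever $1\le\rho\le b^*_{2n}$ and $q_\rho(x)>0$,
\[
\hP^\rho_x[M_n\ge\kappa s_n]\ge\frac c{V(s_n)D(\rho,s_n)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We may take $t=\lfloor n(1+\phi^{-2})\rfloor$. Let $f(y)=\IE_yq_r(S_t)$. Since $M_t\le M_{\sigma_R+t}$, \eqref{basic} gives
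\begin{equation}\label{viaf}
q_\rho(x)\hP_x^\rho[M_t\ge r]\le\IE_x[f(S_{\sigma_R});\sigma_R<\tau_\rho].
\end{equation}
By \eqref{Dprop} and $\IE_0|S_t|\le Cs_n$, we always have $f(y)\le Cu\phi^2(1+|y|/s_n)$.

We claim that $f(y)\le Cup$ for $|y|\le2R$. For $\phi\le4$ this is the previous bound. Let $\phi>4$ and $v\ge0$. If $|y+S_t|\ge re^v$, then
\[
|S_t|\ge e^v(\phi-2/\phi)s_n\ge e^v\sqrt{\phi^2-5}\;s_n\sqrt{t/n}.
\]
By Lemma~\ref{l-gauss}, \eqref{ratio} and Markov's inequality, this has probability at most $Cpe^{-c\phi^2v}+C\min(\eta_n,e^{-v})$. Integrating in $v$,
\[
\IE_y\ln_+(|S_t|/r)\le Cp\phi^{-2}+C\eta_n^{1/2}.
\]
Lemma~\ref{l-q} and \eqref{small} now give $f(y)\le Cp\phi^{-2}/V(r)\le Cup$, as claimed.

By \eqref{jump}, the right-hand side of \eqref{viaf} is therefore at most
\[
C\big(up+u\phi^2\eps(R)\big)\,\IP_x[\sigma_R<\tau_\rho].
\]
Here $\phi^2\eps(R)\le\phi^4\eta_n=o(p)$, and Lemma~\ref{l-exit} concludes. Finally, $g_n-D(1,R)\le C\ln\phi=o(g_n)$.

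(ii) The upper bound is a case of (i). For the lower bound let $R=\eta_n^{1/2}s_n$, so that $R\to\infty$, $\vartheta(R)\le\eta_n^{1/2}n$ and $g(R)\sim g_n$. By Lemma~\ref{l-exit}, with $\hP_x$-probability at least $1/2$, the point $y=S_{\sigma_R}$ satisfies $R\le|y|\le2R$ and the remaining time $m=n-t_0-\sigma_R$ is $n(1-O(\eta_n^{1/2}))$. For such $y$ and $m$, \eqref{basic} and \eqref{window} give
\[
\hP_y[S_m\in W,\,M_m\ge r]\ge\frac{cu}{g_n}\big(\IP_y[S_m\in W]-\IP_y[\tau_1\le m]\big).
\]
By Lemma~\ref{l-gauss} and \eqref{ratio},
\[
\IP_y[S_m\in W]\ge\Gamma_n(\phi+1/\phi)-\Gamma_n(\phi+2/\phi)-C\eta_n^{1/2}\ge cp.
\]
On the other hand, $a(y)=\IE_y[a(S_m);\tau_1>m]$. So, by Lemma~\ref{l-a},
\begin{align*}
a(y)\IP_y[\tau_1\le m]&=\IE_y[a(S_m)-a(y);\tau_1>m]\\
&\le C+C\,\IE_y\ln_+(|S_m|/|y|)\le C\ln(1/\eta_n).
\end{align*}
As $1/a(y)\le C/g_n\le C\eta_n$, we get $\IP_y[\tau_1\le m]=o(p)$.

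(iii) If $\rho\ge\kappa s_n$, the probability is $1$, while $V(s_n)D(\rho,s_n)\ge c$ because $V(b^*_{2n})\le CV(s_n)$. Otherwise let $R=2\kappa s_n$, so that $\vartheta(R)\le2\kappa n$. By Lemma~\ref{l-exit}, $\hP^\rho_x[\sigma_R\le n]\ge1/2$ if $\kappa$ is small. For $|y|\ge R$, Lemma~\ref{l-q} gives
\begin{align*}
\hP^\rho_y[M_0\ge R/2]=\frac{q_{R/2}(y)}{q_\rho(y)}&\ge\frac{cD(R/2,|y|)}{g(R/2)-g(\rho)+D(R/2,|y|)}\\
&\ge\frac{cD(R/2,R)}{D(\rho,R)}\ge\frac c{V(s_n)D(\rho,s_n)}.
\end{align*}
The claim follows from the strong Markov property at $\sigma_R$.
\end{proof}

\section{Proof of Theorem \ref{th-upper}}\label{s-upper}

For a non-negative sequence $\mu$, define its \emph{potential} and its \emph{mass} by
\[
U\mu(N)=\sum_{n\le N}\frac{\mu_n}{\ell(n,N)},\qquad\|\mu\|=\sum_n\frac{\mu_n}{g_n}.
\]
Call $\mu$ \emph{admissible} if $\mu_n\le w_n$ for all $n$ and $U\mu$ is bounded. Let $\gamma_n=w_n\ind\{n\in\cN\}$, so that the series in Theorem~\ref{th-upper} is $\|\gamma\|$. The theorem follows at once from the three lemmas of this section.

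Note that $\ell(n,N)$ is non-increasing in $n$ and non-decreasing in $N$. Also, $w_n\le p_n/s_n^2$ when $b_n\ge s_n$. So, by \eqref{cutoff},
\begin{equation}\label{discard}
\sum_{n:\,b_n\ge b_n^*}\frac{w_n}{g_n}<\infty.
\end{equation}
When $b_n\le b_n^*$, we write $\phi_n,u_n,W_n$ for the objects of Section~\ref{s-one} with $r=b_n$. Thus $w_n=\phi_n^2u_np_n/n$.

\begin{lem}\label{l-greedy}
The sequence $\gamma$ is admissible. If some admissible sequence has infinite mass, then so does $\gamma$.
\end{lem}

\begin{proof}
We have $U\gamma\le2$ on $\cN$, and $U\gamma$ does not increase outside $\cN$. So $\gamma$ is admissible.

Let $\nu$ be admissible. Dividing by a constant, we may assume that $U\nu\le1$. The restriction of $\nu$ to $\cN$ has mass at most $\|\gamma\|$. It is therefore enough to show that $\|\nu\|\le4\|\gamma\|$ when $\nu$ is supported on a finite set disjoint from $\cN$. On such a set, $U\gamma>1$.

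Define the dual potential $U^*\nu(n)=g_n\sum_{N\ge n}\nu_N/(g_N\ell(n,N))$. For every $\mu$,
\begin{equation}\label{dual}
\sum_n\frac{\mu_n}{g_n}U^*\nu(n)=\sum_N\frac{\nu_N}{g_N}U\mu(N).
\end{equation}
For $\mu=\nu$ this is at most $\|\nu\|$. So the restriction $\nu'$ of $\nu$ to $\{U^*\nu\le2\}$ has mass at least $\|\nu\|/2$. We have $U^*\nu'\le2$ on the support of $\nu'$. The same then holds everywhere, since moving $n$ up to the next point of the support does not decrease $U^*\nu'(n)$, and $U^*\nu'$ vanishes beyond the support. Applying \eqref{dual} to $\gamma$ and $\nu'$, we get
\[
\|\nu'\|\le\sum_N\frac{\nu'_N}{g_N}U\gamma(N)\le2\|\gamma\|.\qedhere
\]
\end{proof}

\begin{lem}\label{l-nec}
If $\hP_x[M_n\ge b_n\text{ i.o.}]>0$, then some admissible sequence has infinite mass.
\end{lem}

\begin{proof}
We may assume that $b_n\le b_n^*$ for large $n$. Indeed, the hypothesis also holds for $b\wedge b^*$. Given a suitable sequence for that barrier, we set it to zero at the times with $b_n\ge b_n^*$. By \eqref{discard} the mass stays infinite, and the result is admissible for $b$.

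Let $T_m$ be the first $t\in J_m$ with $M_t\ge b_t$, and $T_m=\infty$ if there is none. By the Borel--Cantelli lemma, $\sum_m\hP_x[T_m<\infty]=\infty$. We spread the law of $T_m$ backwards over short intervals. Put
\[
I(t)=\Big\{n\le t:\sum_{j=n}^t\frac{\phi_j^2}j\le\frac14\Big\},\qquad I(\infty)=\emptyset.
\]
Since $\phi_j^2/j\to0$, the sum of $\phi_j^2/j$ over $I(t)$ lies in $[1/8,1/4]$ for large $t$. Let $n\in I(t)$. Then $t\le e^{1/4}n$, because $\phi_j\ge1$. As $\phi_js_j$ is non-decreasing, \eqref{sn} gives $\phi_j^2/j\ge(n/j)^3\phi_n^2/n\ge\phi_n^2/(4n)$ for $n\le j\le t$. Hence $t\le n(1+\phi_n^{-2})$. For a large $m_0$, define
\[
\nu_n=\frac{\phi_n^2g_n}n\sum_{m\ge m_0}\hP_x[n\in I(T_m)].
\]
Then $\|\nu\|\ge\frac18\sum_{m\ge m_0}\hP_x[T_m<\infty]=\infty$. For each $n$, at most two values of $m$ contribute to $\nu_n$. The event $n\in I(T_m)$ implies $M_{\lfloor n(1+\phi_n^{-2})\rfloor}\ge b_n$. So Lemma~\ref{l-one}~(i) gives $\nu_n\le Cw_n$.

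It remains to bound the potential. If $n\le N$ and $n\in I(T_m)$, then $T_m\le2N$, $g_n\le2^{m+1}$ and $\ell(n,N)\ge\ell(T_m,N)$. Thus
\begin{equation}\label{Unu}
U\nu(N)\le\sum_{m\ge m_0:\ 2^m\le g_{2N}}2^m\,\hE_x\Big[\frac{\ind\{T_m\le2N\}}{\ell(T_m,N)}\Big].
\end{equation}
On $\{M_t\ge b_t\}$, for $j<t$, we have $M_j\ge b_j$ if and only if $\min_{j\le i\le t}|S_i|\ge b_j$. So $\{T_m=t\}$ is the intersection of $\{M_t\ge b_t\}$ with an event of $\cF_t$. Given $T_m=t$ and $\cF_t$, the future of the walk therefore has law $\hP^{b_t}_{S_t}$. By Lemma~\ref{l-one}~(iii), for $t\le2N$,
\[
\hP_x[M_{3N}\ge\kappa s_N\mid T_m=t]\ge\frac c{V(s_N)\ell(t,N)}.
\]
By Lemma~\ref{l-one}~(i), the unconditional probability of this event is at most $C/(V(s_N)g_N)$. So each expectation in \eqref{Unu} is at most $C/g_N$, and $U\nu$ is bounded. A small multiple of $\nu$ is the required sequence.
\end{proof}

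\begin{lem}\label{l-suf}
If some admissible sequence $\mu$ has infinite mass, then $\hP_x[M_n\ge b_n\text{ i.o.}]=1$.
\end{lem}

\begin{proof}
Start the conditioned walk from an arbitrary point at an arbitrary time $t_0$, and denote its law by $\hP$. We show that $\hP[M_n\ge b_n\text{ i.o.}]\ge c$, with $c$ independent of the starting point and time. L\'evy's zero-one law then gives the lemma.

By \eqref{discard}, we can restrict $\mu$ to a finite set of arbitrarily large times, at which $b_n\le b_n^*$, so that $\|\mu\|\ge1$. Only these times are considered below. Put
\[
F_n=\{S_n\in W_n,\ M_n\ge b_n\},\qquad\omega_n=\frac{\mu_n}{u_np_n}\le\frac{\phi_n^2}n\le1,\qquad Y=\sum_n\omega_n\ind_{F_n}.
\]
By Lemma~\ref{l-one}~(ii), $\omega_n\hP[F_n]\asymp\mu_n/g_n$, so $\hE Y\asymp\|\mu\|$. We will prove that
\begin{equation}\label{second}
\sum_{n<n'}\Pi_{n,n'}\le C\big(\|\mu\|+\|\mu\|^2\big),\qquad\text{where }\Pi_{n,n'}=\omega_n\omega_{n'}\hP[F_n\cap F_{n'}].
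\end{equation}
Then $\hP[Y>0]\ge(\hE Y)^2/\hE Y^2\ge c$. As the times are arbitrarily large, this is what we need.

Fix $n<n'$, and write $\phi=\phi_n$, $\phi'=\phi_{n'}$ and $\Phi=\phi\vee\phi'$. Given $F_n$ and $\cF_n$, the future has law $\hP^{b_n}_{S_n}$, and $|S_n|\le3\phi s_n$.

\medskip\noindent\emph{Distant pairs: $n'\ge(2\Phi)^8n$.}
Here $R=s_{n'}/\phi'\ge16\Phi^3s_n$, so Lemma~\ref{l-one}~(i) applies at time $n'$ with $\rho=b_n$. Since $R/b_n\ge\phi'$,
\[
\ell(n,n')-D(b_n,R)\le\frac{\ln\phi'}{V(eR)}\le D(b_n,R).
\]
Therefore $\hP[F_{n'}\mid F_n]\le Cu_{n'}p_{n'}/\ell(n,n')$, and
\[
\Pi_{n,n'}\le\frac{C\mu_n\mu_{n'}}{g_n\ell(n,n')}.
\]
The pairs with $g_{n'}\le4g_n$ contribute at most $C\sum_{n'}(\mu_{n'}/g_{n'})U\mu(n')\le C\|\mu\|$. For the other pairs, $g(b_n)\le2g_n$ gives $\ell(n,n')\ge g_{n'}/2$. They contribute at most $C\|\mu\|^2$.

\medskip\noindent\emph{Close pairs: $n'<(2\Phi)^8n$.}
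Let $k\in\{n,n'\}$ be such that $\phi_k=\Phi$. By Lemma~\ref{l-gauss}~(ii) and \eqref{small}, for all $m$ within a factor $(2\Phi)^{10}$ of $k$, we have $V(s_m)\sim V(s_k)$ and
\begin{equation}\label{close}
\IP_0[|S_m|\ge vs_m]=\Gamma_k(v)+o\big(\Gamma_k(\Phi)\big),
\end{equation}
uniformly in $v$. In particular, $p_n\asymp\Gamma_k(\phi)$ and $p_{n'}\asymp\Gamma_k(\phi')$. Also $g_n\asymp g_{n'}$. Put $\xi=\min(1,(n'-n)/n)$. We claim that
\begin{equation}\label{closepair}
\Pi_{n,n'}\le C\Big(\frac{\mu_n}{g_n}\phi^2+\frac{\mu_{n'}}{g_{n'}}\phi'^2\Big)\frac{e^{-c\xi\Phi^2}}n.
\end{equation}
\begin{itemize}
\item\emph{Case 1: $\phi'^2\le(1-\xi/4)\phi^2$.} Then $\Phi=\phi>1$, and $p_n/p_{n'}\le Ce^{-c\xi\Phi^2}$ by \eqref{ratio}. Moreover, $\ell(n,n)\le1/V(s_n)\le C\ell(n',n')$ by \eqref{window}. Hence
\[
\Pi_{n,n'}\le\omega_n\omega_{n'}\hP[F_n]\le C\frac{\ell(n,n)p_n}{ng_n}\cdot\frac{\mu_{n'}\phi'^2}{\ell(n',n')p_{n'}},
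\]
which gives \eqref{closepair}.

\item\emph{Case 2: $\phi'^2>(1-\xi/4)\phi^2$.} Then $\phi'\asymp\Phi$. Let $m=n'-n$. By \eqref{basic} and \eqref{window},
\[
\hP[F_{n'}\mid F_n]\le C\frac{u_{n'}}{u_n}\IP_0[|S_m|\ge z],\qquad z=\phi's_{n'}-(\phi+2/\phi)s_n.
\]
By \eqref{Dprop} and \eqref{sn}, $\ell(n',n')\le\ell(n,n')\le\ell(n,n)n'/n$. So $\omega_{n'}u_{n'}/u_n\le\phi^2/n$, and it suffices to show that $\IP_0[|S_m|\ge z]\le Ce^{-c\xi\Phi^2}$. For this we may assume that $\xi\phi'^2\ge48$. We have
\[
\phi s_n\le\frac{\phi's_{n'}}{\sqrt{(1-\xi/4)(1+\xi)}}\le(1-\xi/6)\phi's_{n'}.
\]
If $\phi\ge\phi'/2$, then $z\ge(\xi\phi'/6-4/\phi')s_{n'}$. If $\phi<\phi'/2$, then $z\ge(\phi'/2-2)s_{n'}$. Either way, $z\ge\xi\phi's_{n'}/12$. Since $n/\Phi^2\le m\le\xi n'$, we get $z\ge\sqrt\xi\,\phi's_m/12$, and \eqref{close} and \eqref{ratio} give the required bound.
\end{itemize}
Now we sum \eqref{closepair} over close pairs: its first term over $n'$ with $n$ fixed, and its second term over $n$ with $n'$ fixed. For $n'\le2n$ we get geometric series, and $\frac{v}{n}\sum_{j\ge1}e^{-cvj/n}\le1/c$ for all $v>0$. For $n'>2n$ we use $\Phi^2e^{-c\Phi^2}\le C(2\Phi)^{-16}\le C(n/n')^2$; the sum of $n/n'^2$ over either index is at most $1$. So the close pairs contribute at most $C\|\mu\|$, and \eqref{second} is proved.
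\end{proof}

\section{Proof of Theorem \ref{th-lower}}\label{s-lower}

The series in the theorem converges if and only if $\sum_m2^{-m}g(b_{n_m})$ does. For every $y\ne0$ we have $\IP_y[\tau_1>n]\le Ca(y)/g_n$. This follows from Lemma~\ref{l-exit} with $R=s_n$ if $|y|<s_n$, and is trivial otherwise. Also, $a-q_r\le\max_{|z|<r}a(z)\le C(1+g(r))$. So, by \eqref{basic},
\begin{equation}\label{return}
\hP_y[M_n<r]=\frac{\IE_y[(a-q_r)(S_n);\tau_1>n]}{a(y)}\le C\frac{1+g(r)}{g_n}.
\end{equation}
If the series converges, then $\sum_m\hP_x[M_{n_m}<2b_{n_{m+1}}]<\infty$, and the first half of the theorem follows.

Suppose that the series diverges, and let $r_m=b_{n_m}\wedge s_{n_m}$. Then $r_m\to\infty$ and $\sum_m2^{-m}g(r_m)=\infty$. For $|z|\ge s_ng_n^2$, Lemma~\ref{l-a} gives $a(z)\le C|z|/(s_ng_n)$. Hence
\[
\hP_x\big[|S_n|\ge s_ng_n^2\big]\le\frac{C\,\IE_x|S_n|}{a(x)s_ng_n}=O(1/g_n).
\]
So, a.s., for all large $m$ the point $y=S_{n_m}$ satisfies $a(y)\le C2^m$. By Lemma~\ref{l-a}, $(a-q_{r_m})(y)\ge cg(r_m)$ if $|y|\ge r_m$. Therefore $\hP_y[M_0<r_m]\ge c2^{-m}g(r_m)$; this is trivially true for $|y|<r_m$ as well.

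Let $A_m$ be the event that $|S_n|<r_m$ for some $n\in[n_m,n_{m+k})$. By \eqref{return}, a.s., for all large $m$,
\[
\hP_x[A_m\mid\cF_{n_m}]\ge(c-C2^{-k})\,2^{-m}g(r_m).
\]
Fix $k$ with $C2^{-k}<c$, and a residue class modulo $k$ along which $\sum2^{-m}g(r_m)$ diverges. By the conditional Borel--Cantelli lemma along this class, infinitely many $A_m$ occur. Each of them implies $M_{n_m}<b_{n_m}$. \qed

\section{Proof of the corollaries}\label{s-cor}

Put $\Lambda_n=\ln(e+g_nV(s_n))$. This sequence is non-decreasing, and $\Lambda_n\ge\ln_2n-C$ because $g_nV(es_n)\ge\ln s_n$. The integral \eqref{Ktest} and the two series $\sum_n1/(s_n^2g_n\Lambda_n)$ and $\sum_m1/\Lambda_{n_m}$ converge or diverge together.

\begin{lem}\label{l-simple}
\begin{itemize}
\item[(i)] If $\sum_n\min(p_n,1/\Lambda_n)/(s_n^2g_n)=\infty$, then $M_n\ge b_n$ i.o., a.s.
\item[(ii)] If $\ell(n,n)=O(V(s_n)^{-1/2})$, then $\sum_{n\in J_m}\gamma_n/g_n=O(1/\Lambda_{n_m})$.
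\end{itemize}
\end{lem}

\begin{proof}
(i) For $n\in J_m$, let
\[
\mu_n=cs_n^{-2}\min(p_n,1/\Lambda_{n_{m+1}})\ind\{b_n\le b_n^*\}.
\]
For small $c$ we have $\mu_n\le w_n$, by \eqref{window}. The mass is infinite, by \eqref{cutoff} and because $\sum_m(1/\Lambda_{n_m}-1/\Lambda_{n_{m+1}})<\infty$. By Lemma~\ref{l-suf}, it remains to bound $U\mu(N)$. Let $N\in J_{m'}$.

The terms with $n>N/\phi_n^4$ have $n\ge cN/\ln^2g_N$, and each of them is at most $C/(n\Lambda_n)\le C/(n\ln g_N)$. So their sum is bounded. For the other terms, $s_N\ge\phi_n^2s_n$. Since $V$ is almost constant on $[s_n,\phi_n^2s_n]$ by \eqref{small}, we have $g(b_n)-g(s_n)\le C\ell(n,N)$. Hence
\[
\ell(n,N)\ge cD(s_n,s_N)\ge c\big(1/V(s_n)+g_N-g_n\big).
\]
By \eqref{sn}, such terms in a block $J_m$ contribute at most
\[
\frac C{\Lambda_{n_{m+1}}}\int_0^{2^{m+1}}\frac{dy}{1/V(s_{n_{m+1}})+y}\le C,
\]
and at most $C2^{m-m'}$ if $m\le m'-2$. So $U\mu$ is bounded.

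(ii) We have $\ell(n,N)\le\ell(n,n)+g_N-g_n$. Hence, for $n\in J_m$,
\[
\sum_{N=n}^{n_{m+2}}\frac1{s_N^2\ell(n,N)}\ge c\int_0^{2^{m+1}}\frac{dy}{\ell(n,n)+y}\ge c\Lambda_{n_m}.
\]
Multiplying by $\gamma_n$ and summing over $J_m$,
\[
c\Lambda_{n_m}\sum_{n\in J_m}\gamma_n\le\sum_{N\le n_{m+2}}\frac{U\gamma(N)}{s_N^2}\le C2^m.\qedhere
\]
\end{proof}

In what follows we use, without further mention, that errors $O(\eta_n)$ in $p_n$ do not affect the convergence of our series, by Lemma~\ref{l-gauss}~(i).

\begin{proof}[Proof of Corollary \ref{cor-K}]
Part (i) is a special case of (iii), since then $s_n^2\sim n\IE|X|^2$. In (iii) we have $s_n^2g_n\asymp n\ln n$ and $\Lambda_n\asymp\ln_2n$. For $b_n=ks_n\sqrt{\ln_3n}$, \eqref{polar} gives
\[
p_n=(\ln_2n)^{-k^2/(2\lambda)+o(1)}+O(\eta_n).
\]
If $k^2>2\lambda$, then $\sum w_n/g_n<\infty$ and Theorem~\ref{th-upper} applies. If $k^2<2\lambda$, then Lemma~\ref{l-simple}~(i) applies.

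For (ii), let $k>0$ be arbitrary, and recall that now $V(s_n)\to\infty$. Suppose that \eqref{Ktest} diverges, and take $b_n=k\sqrt{n\ln_3n}$. Then $b_n^2/s_n^2=o(\ln_3n)$, so $\Gamma_n(b_n/s_n)\ge(\ln_2n)^{-o(1)}\ge1/\Lambda_n$. Lemma~\ref{l-simple}~(i) gives $K\ge k$.

Suppose that \eqref{Ktest} converges, and take $b_n=k\sqrt n$. Then $s_n/b_n=V(s_n)^{1/2}/k$. By Potter's bound,
\[
\ell(n,n)\le\frac{1+\ln(s_n/b_n)}{V(b_n)}=O\big(V(s_n)^{-1/2}\big).
\]
So $\|\gamma\|<\infty$ by Lemma~\ref{l-simple}~(ii), and $M_n<k\sqrt n$ eventually.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-reg}]
Now $s_n^2g_n\asymp n\ln n$, and $\Lambda_n\asymp\ln_2n\asymp m$ on $J_m$. The divergent case of \eqref{regtest} is Lemma~\ref{l-simple}~(i). For the convergent case, put
\[
v_n=b_n/\sqrt n,\qquad\Sigma_n=\IE[XX^{\mathsf T};|X|\le s_n],\qquad G_n(v)=\IP\big[|\Sigma_n^{1/2}Z|\ge v\big].
\]
Then $p_n=G_n(v_n)+O(\eta_n)$. By \eqref{polar}, $0\le G_{n'}(v)-G_n(v)\le C\tr(\Sigma_{n'}-\Sigma_n)$ for $n\le n'$. Since $\ell(n,n)=O(1)$, we have $\gamma_n\le Cp_n/n$, and Lemma~\ref{l-simple}~(ii) applies. As $v_n$ is non-decreasing,
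\begin{align*}
\|\gamma\|&\le C+C\sum_m\min\Big(G_{n_{m+1}}(v_{n_m}),\frac1m\Big)\\
&\le C+C\sum_m\min\Big(G_{n_{m-1}}(v_{n_m}),\frac1m\Big),
\end{align*}
where we used that $\sum_m\tr(\Sigma_{n_{m+1}}-\Sigma_{n_{m-1}})<\infty$. For $n\in J_{m-1}$ we have $G_{n_{m-1}}(v_{n_m})\le G_n(v_n)$. So the last sum is finite when \eqref{regtest} is, and the first statement is proved.

Let the covariance be $\beta I$. Put $G(v)=e^{-v^2/(2\beta)}$ and $\Delta_n=\IE[|X|^2;|X|>s_n]$. The matrix $\beta I-\Sigma_n$ is non-negative with trace $\Delta_n$, so its largest eigenvalue lies in $[\Delta_n/2,\Delta_n]$. By \eqref{polar},
\begin{equation}\label{GvsG}
e^{-Cv^2\Delta_n}\le\frac{G_n(v)}{G(v)}\le\frac1{2\pi}\int_0^{2\pi}e^{-cv^2\Delta_n\cos^2\alpha}d\alpha\le\min\Big(1,\frac C{v\sqrt{\Delta_n}}\Big).
\end{equation}
Condition \eqref{moment} says that $\Delta_n\ln_3n$ is bounded.

Assume that it holds. If $v_n^2\le4\beta\ln_3n$, then $G_n(v_n)\asymp G(v_n)$ by \eqref{GvsG}. Otherwise both are at most $(\ln_2n)^{-2}$, and such $n$ contribute a convergent series. So we may replace $p_n$ by $G(v_n)$ in \eqref{regtest}. If $G(v_N)<1/\ln_2N$ for all large $N$, the resulting series has the same tail as \eqref{gausstest}. If $G(v_N)\ge1/\ln_2N$ for infinitely many $N$, both series diverge: for each such $N$, the terms with $\frac12\ln_2N\le\ln_2n\le\ln_2N$ add up to at least $c$.

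Assume that \eqref{moment} fails. Choose integers $t_i$ with $\Delta_{t_i}\ln_3t_i\ge4^i$ and $\ln_2t_i\ge2\ln_2t_{i-1}$. Let $v_n^2=2\beta\ln_3t_i$ for $t_{i-1}<n\le t_i$, so that $G(v_n)=1/\ln_2t_i$. This interval contributes at least $c$ to \eqref{gausstest}. By \eqref{GvsG}, it contributes at most $C2^{-i}$ to $\sum G_n(v_n)/(n\ln n)$. So \eqref{gausstest} diverges while \eqref{regtest} converges.
\end{proof}

\begin{rem}\label{rem-min}
The minimum in \eqref{regtest} is needed. Let $X$ be an SRW step with probability $1/2$, be $R_i$ times an SRW step with probability $2^{-i}R_i^{-2}$ for $i\ge1$, and be $0$ otherwise. Here $(R_i)$ is a rapidly increasing sequence of integers. For $R_i\le s_n<R_{i+1}$ we have $\Sigma_n=\beta_iI$, where $\beta_i=\frac34-2^{-i-1}$. Put $L_i=\ln_2R_i$ and $\alpha_i=\sqrt{\beta_{i-1}/\beta_i}<1$, and take
\[
v_n^2=2\sqrt{\beta_{i-1}\beta_i}\,\ln L_i\qquad\text{when}\quad L_{i-1}+L_{i-1}^{\alpha_{i-1}}<\ln_2s_n\le L_i+L_i^{\alpha_i}.
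\]
On this range, $G_n(v_n)$ equals $L_i^{-1/\alpha_i}$ while $\ln_2s_n<L_i$, and $L_i^{-\alpha_i}$ afterwards. So the range contributes at least $c$ to $\sum G_n(v_n)/(n\ln n)$, but only $O(L_i^{1-1/\alpha_i}+L_i^{\alpha_i-1})$ once the minimum is taken. If $R_i$ grows fast enough, then $M_n<v_n\sqrt n$ eventually, although $\sum p_n/(n\ln n)=\infty$.
\end{rem}

\end{document}
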